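\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newenvironment{dok}{\par\noindent\textbf{Proof. }}{\hfill$\square$\par\bigskip}

\title{\bf Characterization of Cayley graphs having perfect state
transfer: abelian groups and groups with a large cyclic $2$-subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper we extend Ba\v si\'c's characterization of circulant
graphs having {\it perfect state transfer} (PST) to the Cayley graphs
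of all finite abelian groups. If such a graph has PST, then it has
PST at time $\pi/2^k$ for a unique $k\geq1$. We describe the
connection sets by a closed rule for $k=1$ and by counting
congruences for every $k$. The closed rule is the whole answer
exactly when at most $16$ group elements satisfy $8g=0$. A given
$k\geq2$ occurs on $n$ vertices if and only if $2^{2k+1}\mid n$, and
PST can be decided in time polynomial in the degree and $\log n$.
We also characterize the conjugation-closed connection sets giving
PST in every finite group whose Sylow $2$-subgroup is cyclic,
dihedral, semidihedral, modular or generalized quaternion. This
criterion contains the theorems of Ba\v si\'c, of \'Arnad\'ottir and
Godsil, and of Wang, and it also applies to nonsolvable groups such
as $\mathrm{SL}(2,q)$ with $q\geq5$ odd.
\end{abstract}

\begin{description}
\item[] {\it AMS Subj. Class.}: 05C50, 05C25, 20C20
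\item[] {\it Keywords:} Perfect state transfer; Cayley graphs;
Circulant graphs; Integral graphs; Blocks of characters.
\end{description}

\section{Introduction}

A network of permanently coupled qubits can carry a quantum state
between two of its sites without outside control. When all couplings
are equal and of XY type, a single excitation evolves according to
$F(t)=\exp(\ii At)$, where $A$ is the adjacency matrix of the network
\cite{christandl}. There is {\it perfect state transfer} (PST)
between distinct vertices $a$ and $b$ at time $\tau>0$ if
$|F(\tau)_{ab}|=1$. For a Cayley graph one would like to recognize
this property from the connection set.

Ba\v si\'c \cite{basic} achieved this for cyclic groups.
\'Arnad\'ottir and Godsil \cite{ag} extended his theorem to abelian
groups with a cyclic Sylow $2$-subgroup, and proposed a further
generalization. Recently Wang \cite{wang} treated conjugation-closed
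connection sets in dihedral groups. For the groups $\Z_2^r$,
Bernasconi, Godsil and Severini \cite{bgs} showed that PST occurs at
time $\pi/2$ when the connection set has nonzero sum, and Cheung and
Godsil \cite{cheung} expressed the remaining case in terms of binary
codes. For arbitrary abelian groups, Tan, Feng and Cao \cite{tfc}
gave a criterion in terms of the full list of eigenvalues. Pantangi
and Sin \cite{ps} constructed examples over $\mathrm{SL}(2,q)$, and
\'Arnad\'ottir and Guo \cite{guo} proved that for $q\geq5$ these are
not Cayley graphs of any abelian group.

In this paper we first remove the restriction on the Sylow
$2$-subgroup in the abelian case. Theorem \ref{thm:abelian}
characterizes PST at each time $\pi/2^k$ in every finite abelian
group, Theorem \ref{thm:one} solves its conditions for $k=1$, and
Theorem \ref{thm:levels} determines the groups and the orders for
which $k\geq2$ occurs. We then remove commutativity. Theorem
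\ref{thm:main} gives one criterion for conjugation-closed sets in all
groups whose Sylow $2$-subgroup is cyclic, a Klein four group, or
nonabelian with a cyclic subgroup of index two. Nothing else is
assumed about the group, so the classes in \cite{basic,ag,wang} are
special cases.

\section{Integral Cayley graphs}

Let $G$ be a finite group and let $S=S^{-1}\subseteq G\setminus\{1\}$.
In the {\it Cayley graph} $\Cay(G,S)$ two elements $g,h\in G$ are
adjacent if $hg^{-1}\in S$. We do not require connectedness. Except
in Proposition \ref{prop:example}, {\it the set $S$ is closed under
conjugation}.

We identify a subset of $G$ with its sum in the group algebra. For
$x=\sum x(g)g$ and a character $\chi$ we put
$\chi(x)=\sum x(g)\chi(g)$. If $x$ is central, multiplication by $x$
on $\C G$ has the eigenvalues $\omega_\chi(x)=\chi(x)/\chi(1)$, where
$\chi\in\Irr(G)$, and
\begin{equation}\label{eq:inv}
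x(g)=\frac1{|G|}\sum_{\chi\in\Irr(G)}\omega_\chi(x)\chi(1)\chi(g^{-1}).
\end{equation}
The adjacency matrix of $\Cay(G,S)$ represents multiplication by $S$.

A set is {\it power-closed} if together with $g$ it contains all
generators of $\gen g$. A Galois automorphism of
$\Q(e^{2\pi\ii/|G|})$ sends $\chi(g)$ to $\chi(g^l)$, with $l$ prime
to $|G|$. Hence a central $x\in\Q G$ has rational eigenvalues if and
only if $x(g^l)=x(g)$ for all $g$ and all such $l$. In particular,
$\Cay(G,S)$ is integral if and only if $S$ is power-closed. For
abelian groups this goes back to Bridges and Mena \cite{bm}.

We write $\Z_{(2)}$ for the ring of rationals with odd denominator,
$v_2$ for the $2$-adic valuation, and $\N_0=\N\cup\{0\}$.

\section{Perfect state transfer}

By vertex transitivity it is enough to consider PST from the
identity. Given a central involution $z$, call $\chi\in\Irr(G)$
{\it even} if $\omega_\chi(z)=1$ and {\it odd} if
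$\omega_\chi(z)=-1$. The following spectral criterion is standard
(compare \cite{godsil,tfc}).

\begin{lem}\label{lem:crit}
$\Cay(G,S)$ has PST between $1$ and $z$ if and only if $z$ is a
central involution, $S$ is power-closed, and for some $k\geq1$
\begin{equation}\label{eq:crit}
\omega_\chi(S)-|S|\equiv
\left\{\begin{array}{ll}0,&\chi\mbox{ even}\\
2^k,&\chi\mbox{ odd}\end{array}\right.\pmod{2^{k+1}}.
\end{equation}
This $k$ is the unique integer for which PST occurs at time
$\pi/2^k$.
\end{lem}

\begin{dok}
PST at time $\tau$ means that $\exp(\ii\tau S)=\gamma z$ with
$|\gamma|=1$. The left side is central and invariant under
$g\mapsto g^{-1}$, so $z$ is a central involution. The equation then
says that $\exp(\ii\tau(\omega_\chi(S)-|S|))=\omega_\chi(z)$ for all
$\chi$. Thus $\tau(\omega_\chi(S)-|S|)\in\pi\Z$. Since the adjacency
matrix has trace zero and $S\neq\emptyset$, it follows that
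$\tau=\pi u/v$ with coprime integers $u,v$. So the eigenvalues are
rational, hence integers, and $S$ is power-closed.

The integer $u(\omega_\chi(S)-|S|)/v$ is odd exactly when $\chi$ is
odd. Therefore $u$ is odd and (\ref{eq:crit}) holds with $k=v_2(v)$.
The matrices of $S$ on the two eigenspaces of $z$, in the bases
$g+gz$ and $g-gz$, are congruent modulo $2$. So are their
characteristic polynomials, which excludes $k=0$. Conversely,
(\ref{eq:crit}) gives PST at time $\pi/2^k$.
\end{dok}

We call $k$ the {\it level} of the transfer. Condition
(\ref{eq:crit}) says that
\begin{equation}\label{eq:x}
2^{-k-1}\bigl(S-|S|+2^{k-1}(1-z)\bigr)
\quad\mbox{has integer eigenvalues.}
\end{equation}

\section{Abelian Cayley graphs having PST}

In this section $G$ is abelian and written additively, and
$G[m]=\{g\ |\ mg=0\}$. We write $G=P\oplus H$, where $|H|$ is odd and
$$
P=2^{-e_1}\Z/\Z\oplus\cdots\oplus2^{-e_r}\Z/\Z\subseteq(\Q/\Z)^r.
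$$
The {\it fibres} of $S$ are the sets $S_h=\{g\in P\ |\ g+h\in S\}$,
for $h\in H$. If $S$ is power-closed then so are its fibres, by the
Chinese remainder theorem.

For $c\in\N_0^r$ put $|c|=c_1+\cdots+c_r$, and for $B\subseteq P$ put
$$
N_c(B)=\#\{g\in B\ |\ c\cdot g=0\}-\#\{g\in B\ |\ c\cdot g=1/2\}.
$$
Every character of $P$ has the form
$\chi_c(g)=\exp(2\pi\ii\,c\cdot g)$. If $g$ has order $2^j\geq2$, the
sum of $\chi_c$ over the generators of $\gen g$ is $2^{j-1}$,
$-2^{j-1}$ or $0$, according as $c\cdot g$ is $0$, $1/2$ or neither.
Hence, for power-closed $B$,
\begin{equation}\label{eq:trunc}
\chi_c(B)=N_c(B)\equiv\chi_c(B\cap P[2^{k+1}])\pmod{2^{k+1}}.
\end{equation}

\subsection{Characterization of the connection sets}

The first lemma separates the fibres. It rests on the invertibility
of the Fourier transform of $H$ at the prime $2$, which also
underlies \cite{ag}. A decomposition into fibres is used for oriented
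graphs in \cite{jlw}.

\begin{lem}\label{lem:fibre}
Let $S$ be power-closed and let $a$ be an involution. Then
$\Cay(G,S)$ has PST of level $k$ between $0$ and $a$ if and only if
$\Cay(P,S_0)$ does, and $2^{k+1}\mid\chi(S_h)$ for all $h\neq0$ and
$\chi\in\Irr(P)$.
\end{lem}

\begin{dok}
Let $\delta_g$ denote the basis element of $\Z P$ belonging to $g$.
Put $x_h=S_h$ for $h\neq0$ and
$x_0=S_0-|S|\delta_0+2^{k-1}(\delta_0-\delta_a)$. All $\chi(x_h)$ are
integers. By (\ref{eq:x}), PST of level $k$ means that $2^{k+1}$
divides
$$
\lambda_{\chi,\eta}=\sum_{h\in H}\chi(x_h)\eta(h)
$$
for all $\chi\in\Irr(P)$ and $\eta\in\Irr(H)$. We have
$|H|\chi(x_h)=\sum_\eta\lambda_{\chi,\eta}\eta(-h)$ with $|H|$ odd.
So this holds if and only if $2^{k+1}$ divides every $\chi(x_h)$. The
conditions for $h\neq0$ give $|S|\equiv|S_0|\pmod{2^{k+1}}$, and the
condition for $h=0$ then becomes (\ref{eq:x}) for $S_0$.
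\end{dok}

The next lemma shows that few characters have to be examined. The use
of finite differences follows Ward's treatment of divisible codes
\cite{ward}.

\begin{lem}\label{lem:degree}
Let $x\in\Z P$ be constant on the generators of each cyclic subgroup.
If $2^{k+1}\mid\chi_c(x)$ whenever $|c|<2^k$, then
$2^{k+1}\mid\chi_c(x)$ for all $c$.
\end{lem}

\begin{dok}
Put $f(c)=\chi_c(x)$ and let $\Delta_i$ be the forward difference in
$c_i$. We claim that every product of $2^k$ operators $\Delta_i$
annihilates $f$ modulo $2^{k+1}$. Since $x$ is an integer combination
of cyclic subgroups, we may assume for this that $x=\gen g$, of order
$2^j$. Then $f(c)=2^j\phi(c\cdot g)$, where $\phi$ is the indicator
of $0$ on $2^{-j}\Z/\Z$. This settles the case $j>k$.

Let $j\leq k$ and let $X$ be the shift by $2^{-j}$ on functions on
$2^{-j}\Z/\Z$. Each $\Delta_i$ acts as some $X^l-1$, which is a
multiple of $X-1$. As $X^{2^j}=1$, the operator $(X-1)^{2^j}$ is
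divisible by $2$. So $(X-1)^{2^k}$ is divisible by $2^{2^{k-j}}$, and
the claim follows from $j+2^{k-j}\geq k+1$.

Now consider Newton's formula
$$
f(c)=\sum_{m\in\N_0^r}\binom{c_1}{m_1}\cdots\binom{c_r}{m_r}
(\Delta_1^{m_1}\cdots\Delta_r^{m_r}f)(0).
$$
Modulo $2^{k+1}$, the terms with $|m|\geq2^k$ vanish by the claim,
and the others vanish by the hypothesis.
\end{dok}

We can now state the characterization for all abelian groups.

\begin{thm}\label{thm:abelian}
Let $G=P\oplus H$ be any finite abelian group. Then $\Cay(G,S)$ has
PST between $0$ and $a$ if and only if $a$ is an involution, $S$ is
power-closed, and there is $k\geq1$ such that, for all $c\in\N_0^r$
with $|c|<2^k$, the following hold modulo $2^{k+1}$:
\begin{itemize}
\item[{\bf i)}] $N_c(S_0)\equiv|S_0|$ if $c\cdot a=0$, and
$N_c(S_0)\equiv|S_0|+2^k$ if $c\cdot a=1/2$;
\item[{\bf ii)}] $N_c(S_h)\equiv0$ for every $h\neq0$.
\end{itemize}
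In that case the level is $k$.
\end{thm}

\begin{dok}
By Lemmas \ref{lem:crit} and \ref{lem:fibre} and by (\ref{eq:trunc}),
PST of level $k$ is equivalent to these conditions for all $c$. Apply
Lemma \ref{lem:degree} to each $S_h$ with $h\neq0$, and to
$S_0-|S_0|\delta_0+2^{k-1}(\delta_0-\delta_a)$.
\end{dok}

Both $k$ and $a$ can be read off from $S_0$. Let
$w_i=|S_0|-N_c(S_0)$, where $c$ is the $i$-th unit vector. Then
{\bf i)} forces
\begin{equation}\label{eq:ka}
k=\min_i v_2(w_i),\qquad a_i=1/2\ \Leftrightarrow\ v_2(w_i)=k.
\end{equation}

For $k=1$ the congruences can be solved. For power-closed
$B\subseteq P$ define
$$
\sigma(B)=\sum_{\substack{u\in B\\ u\ \mathrm{of\ order}\ 2}}u\ +
\sum_{\substack{\{b,-b\}\subseteq B\\ b\ \mathrm{of\ order}\ 4}}2b
\ \in P[2].
$$

\begin{thm}\label{thm:one}
Let $G$ be any finite abelian group and let $a\neq0$. Then
$\Cay(G,S)$ has PST between $0$ and $a$ at time $\pi/2$ if and only
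if $S$ is power-closed, $\sigma(S_0)=a$, and
$$
\sigma(S_h)=0,\qquad 4\mid|S_h|\qquad\mbox{for all }h\neq0.
$$
\end{thm}

\begin{dok}
For power-closed $B\subseteq P$ and $\chi\in\Irr(P)$ we claim that
\begin{equation}\label{eq:sigma}
\chi(B)-|B|\equiv\chi(\sigma(B))-1\pmod4.
\end{equation}
The map $u\mapsto\chi(u)-1$ is a homomorphism $P[2]\to\Z/4\Z$, so
both sides are additive on disjoint unions. We may therefore assume
that $B$ is the set of generators of some $\gen b$. The cases of
order $1$ and $2$ are immediate, and for order at least $8$ both
sides vanish modulo $4$. For order $4$, the number
$\chi(b)+\chi(-b)-2$ is $0$ or $-4$ if $\chi(2b)=1$, and is $-2$
otherwise. This proves the claim.

By (\ref{eq:sigma}), condition (\ref{eq:crit}) for $S_0$ with $k=1$
says that $\sigma(S_0)=a$. Likewise, $4\mid\chi(S_h)$ for all $\chi$
if and only if $4\mid|S_h|$ and $\sigma(S_h)=0$. Now use Lemma
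\ref{lem:fibre}.
\end{dok}

For $G=\Z_2^r$ this is the rule of \cite{bgs,cheung}. Suppose instead
that $P$ is cyclic, with involution $a$ and elements $\pm b$ of order
four. The theorem then says that $S_0$ contains exactly one of $a$
and $b$, and that every other fibre contains all or none of
$0,a,\pm b$. These are the conditions of \cite{basic,ag}.

\subsection{Possible levels and recognition of PST}

The next theorem shows when Theorem \ref{thm:one} accounts for all
PST. For the groups $\Z_2^r$, a bound on the level and the
construction from bent functions used below appear in \cite{tfc}.

\begin{thm}\label{thm:levels}
Let $G$ be a finite abelian group and let $k\geq2$.
\begin{itemize}
\item[{\bf 1.}] If a Cayley graph of $G$ has PST of level $k$, then
$|G[2^{k+1}]|\geq2^{2k+1}$.
\item[{\bf 2.}] A connected abelian Cayley graph on $n$ vertices with
PST of level $k$ exists if and only if $2^{2k+1}\mid n$.
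\item[{\bf 3.}] Every Cayley graph of $G$ having PST has it at time
$\pi/2$ if and only if $|G[8]|\leq16$, that is, if and only if $P$ is
cyclic, $P\cong\Z_{2^e}\oplus\Z_2$, or $|P|\leq16$.
\end{itemize}
\end{thm}

\begin{dok}
{\bf 1.} Put $\Omega=G[2^{k+1}]$, $|\Omega|=2M$ and $B=S\cap\Omega$.
By Lemma \ref{lem:fibre} and (\ref{eq:trunc}), $\Cay(\Omega,B)$ has
PST of level $k$ between $0$ and some $a$. As $K_2$ has level one,
$M\geq2$. Let $\eps=|B\cap\{a\}|$. Among the $M-1$ nontrivial cosets
of $\gen a$ in $\Omega$, let $p\in[0,2]$ be the mean number of
elements of $B$, and let $\nu$ be the proportion of cosets containing
exactly one. The mean square of that number is $2p-\nu$.

By orthogonality, the values $\chi(B)$ on the $M$ odd characters have
mean $-\eps$ and variance $(M-1)\nu$. On the $M$ even characters the
numbers $\chi(B)-\eps$ have sum $0$ and sum of squares
$M(M-1)(2p-\nu)$, and the trivial character gives $(M-1)p$. So on the
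nontrivial even characters $\chi(B)$ has mean $\eps-p$ and variance
$M(2p-p^2-\nu)$.

By (\ref{eq:crit}), $(\chi(B)-\chi'(B))^2\geq4^k$ for $\chi$ even and
$\chi'$ odd. Averaging over these pairs with $\chi$ nontrivial, we get
$$
4^k\leq Mp(2-p)-\nu+(2\eps-p)^2\leq M+4.
$$
Since $M$ is a power of two and $k\geq2$, this gives $M\geq4^k$.

\smallskip
For the remaining parts we use the following construction. Let $a$ be
an involution in a subgroup $K\leq G$. Let $Y\subseteq K/\gen a$ be
power-closed, with $0\notin Y$ and all eigenvalues congruent to
$2^{k-1}$ modulo $2^k$. The preimage $S$ of $Y$ has eigenvalue $0$ on
odd characters, and eigenvalues congruent to $2^k$ modulo $2^{k+1}$
on even ones. So $\Cay(G,S)$ has PST of level $k$. As $2^{k+1}$
divides $|G|$ by part 1, the complementary graph also satisfies
(\ref{eq:crit}). One of the two graphs is connected.

\smallskip
{\bf 2.} Necessity follows from part 1. For sufficiency take an
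abelian group of order $n$ containing $K=\Z_2^{2k+1}$, and define $Y$
by $y_1y_2+\cdots+y_{2k-1}y_{2k}=1$. Its eigenvalues are
$2^{2k-1}-2^{k-1}$ and $\pm2^{k-1}$.

\smallskip
{\bf 3.} For the listed groups,
$|G[2^{k+1}]|\leq2^{k+2}<2^{2k+1}$ for every $k\geq2$, so part 1
applies. Otherwise $G[8]$ has a subgroup $K$ of order $32$, which is
one of
$$
\Z_2^5,\quad\Z_4\oplus\Z_2^3,\quad\Z_4^2\oplus\Z_2,\quad
\Z_8\oplus\Z_2^2,\quad\Z_8\oplus\Z_4.
$$
In each case $K/\gen a=K_1\oplus K_2$ with $|K_1|=|K_2|=4$, for a
suitable involution $a$. The set $Y=(K_1\cup K_2)\setminus\{0\}$ has
eigenvalues $6$ and $\pm2$, so it gives level two.
\end{dok}

The range $|c|<2^k$ in Theorem \ref{thm:abelian} cannot be shortened
for any $k\geq2$. Put $r=2^k-1$, and let $B\subseteq(2^{-k}\Z/\Z)^r$
consist of the nonzero multiples of the vectors $2^{-k}g$, where
$g\in\{0,1\}^r$. The cyclic subgroups involved meet trivially, so
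$$
N_c(B)-|B|=2^k\bigl(\#\{g\in\{0,1\}^r\ |\ c\cdot g\equiv0
\!\!\pmod{2^k}\}-2^r\bigr).
$$
The count is even if some $c_i=0$, and it equals one for
$c=(1,\ldots,1)$. Adjoin to $B$ a set with PST of level $k$ in a
second direct summand $\Z_2^{2k+1}$. The resulting set satisfies the
congruences for $|c|<2^k-1$ and violates one with $|c|=2^k-1$.

Finally, the conditions can be tested efficiently even when the graph
is exponentially larger than its connection set.

\begin{prop}
Given $G$ as a direct sum of cyclic groups and $S$ as a list of
elements, the existence of PST in $\Cay(G,S)$ can be decided in time
polynomial in $|S|$ and $\log|G|$.
\end{prop}

\begin{dok}
Euler's function satisfies $\varphi(m)\geq\sqrt{m/2}$, so the
elements of a power-closed $S$ have order at most $2|S|^2$. Hence
power-closure can be tested directly. Compute the nonempty fibres,
and find $k$ and $a$ from (\ref{eq:ka}), rejecting if $S_0=\emptyset$
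or $k=0$. Note that $2^k\leq2|S|$.

It remains to decide, for at most $|S|$ elements $x\in\Z P$, whether
$2^{k+1}$ divides all $\chi(x)$. The support $V$ of such an $x$ has
at most $|S|+2$ elements, and their orders divide a power of two
$q\leq2|S|$. Regard the restrictions of characters to $V$ as elements
of the additive group
$$
W=\bigl(\Z[e^{2\pi\ii/q}]/(2^{k+1})\bigr)^V,\qquad
\log_2|W|\leq(k+1)|S|(|S|+2).
$$
Start a list with the trivial character. Whenever the product of a
listed character and one of the $r$ coordinate characters lies
outside the additive span of the list, append it. Each test is a
linear system modulo $2^{k+1}$, and each addition at least doubles
the span. So the process stops in polynomial time.

The final span is stable under multiplication by the coordinate
characters, and thus contains every character. By linearity it is
enough to test $\chi(x)$ for the listed $\chi$.
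\end{dok}

\section{Nonabelian Cayley graphs having PST}

We return to multiplicative notation. Let $P$ be a Sylow $2$-subgroup
of $G$. Denote by $G_2$ the set of all elements whose order is a
power of two, including $1$, and by $g_2$ the $2$-part of $g$. We use
a theorem of Frobenius \cite[\S11.2]{serre} and three basic facts
about $2$-blocks \cite[Chapter 3]{navarro}.

\begin{itemize}
\item[{\bf (F)}] For each character $\chi$, the number $\chi(G_2)$ is
an integer divisible by $|P|$.
\item[{\bf (B1)}] If a central $x\in\Z G$ has integer eigenvalues,
then the parity of $\omega_\chi(x)$ depends only on the block of
$\chi$.
\item[{\bf (B2)}] If $g$ has even order and $h$ has odd order, then
$\sum_{\chi\in B}\chi(g)\chi(h)=0$ for every block $B$.
\item[{\bf (B3)}] If $\chi\in\Irr(G)$ is outside the principal block,
then its sum over the elements of odd order is zero.
\end{itemize}

For a real $\chi$ of odd degree, the sum in (B3) is $\chi(1)$ plus
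twice an algebraic integer. So every such $\chi$ is in the principal
block.

\subsection{Central elements with integer eigenvalues}

\begin{lem}\label{lem:local}
Let $x\in\Q G$ be central with integer eigenvalues. Then
$xG_2\in\Z_{(2)}G$, and for every character $\theta$ of $P$
\begin{equation}\label{eq:res}
\sum_{u\in P}x(u)\theta(u)=\frac1{[G:P]}\sum_{\chi\in\Irr(G)}
\omega_\chi(x)\chi(1)\gen{\chi|_P,\theta}\in\Z_{(2)}.
\end{equation}
\end{lem}

\begin{dok}
By (\ref{eq:inv}), the rational number $(xG_2)(g)$ equals
$\sum_\chi\omega_\chi(x)\chi(g^{-1})\chi(G_2)/|G|$. It lies in
$\Z_{(2)}$ by (F). Formula (\ref{eq:res}) follows by substituting
(\ref{eq:inv}).
\end{dok}

The following lemma is a version of a known description of the
nilpotent central elements of a modular group algebra (see
\cite{tsushima,kulshammer}). For groups of odd order it gives the
theorem of \cite{agnote}.

\begin{lem}\label{lem:parity}
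Let $x\in\Z G$ be central with integer eigenvalues. All of them are
even if and only if all coefficients of $xG_2$ are even.
\end{lem}

\begin{dok}
$(\Rightarrow:)$ Apply Lemma \ref{lem:local} to $x/2$.

\noindent$(\Leftarrow:)$ Let $I$ be the set of $\chi$ with
$\omega_\chi(x)$ odd. By (B1) it is a union of blocks. Let $e$ be the
central idempotent with eigenvalue $1$ on $I$ and $0$ elsewhere. It
is a rational polynomial in $x$. The eigenvalues of $x^{2^N}-e$ are
divisible by $2^N$, so for large $N$ formula (\ref{eq:inv}) gives
\begin{equation}\label{eq:idem}
x^{2^N}-e\in2\Z_{(2)}G.
\end{equation}
Hence $eG_2\in2\Z_{(2)}G$. By (B2), $e(g)=0$ if $g$ has even order.
If $g$ has odd order, (B2) gives
$$
(eG_2)(g)=\frac1{|G|}\sum_{u\in G_2}\sum_{\chi\in I}
\chi(u)\chi(g^{-1})=e(g).
$$
So $e\in2\Z_{(2)}G$. Since $e=e^j$ for all $j\geq1$, we conclude that
$e=0$ and $I=\emptyset$.
\end{dok}

The next lemma is where a large cyclic subgroup is needed. Its proof
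uses the usual averaging argument for relatively projective modules.

\begin{lem}\label{lem:twin}
Let $z$ be a central involution of $G$ lying in a cyclic $2$-subgroup
$C$. If $x\in\Q G$ is central with integer eigenvalues, then
$$
[G:C]\,(x(g)-x(gz))\in\Z\qquad\mbox{for all }g\in G.
$$
\end{lem}

\begin{dok}
Put $f=(1-z)/2$ and $\Lambda=\Z Gf$. The elements $gf$, with $g$ in a
transversal of $\gen z$, form a $\Z$-basis of $\Lambda$. In this
basis $xf$ has coordinates $x(g)-x(gz)$. Moreover, $xf$ is an integer
combination of central idempotents $e\in\Q Gf$, namely the spectral
projections of $x$ multiplied by $f$. It thus suffices to prove that
$[G:C]e\in\Lambda$.

The ring $R=\Z Cf\cong\Z[X]/(X^{|C|/2}+1)$ is a ring of cyclotomic
integers, hence a Dedekind domain. The $R$-module $\Lambda e$ is
finitely generated and torsion-free, so it is projective. Therefore
there is an $R$-linear map $s:\Lambda e\to\Lambda$ with $s(v)e=v$.
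The map
$$
s'(v)=\sum_{gC\in G/C}g\,s(g^{-1}v)
$$
is $G$-linear, takes values in $\Lambda$, and satisfies
$s'(v)e=[G:C]v$. Extending it $\Q$-linearly, we find
$s'(e)=s'(e\cdot e)=e\,s'(e)=[G:C]e$.
\end{dok}

\subsection{Sets whose eigenvalues have equal valuation}

We need Brauer's description of the principal block for a dihedral
Sylow subgroup. The statement below combines his three fusion cases.
The corresponding generalized decomposition matrices are also given
in \cite{kl}.

\begin{thm}{\bf\cite[\S VII]{brauer}}\label{thm:brauer}
Let $P$ be dihedral of order $2n\geq8$, let $C$ be its cyclic
subgroup of order $n$, and let $t$ be the involution of $C$. Let $U$
consist of $C\setminus\{1\}$ and the involutions of $P$ that are not
conjugate to $t$ in $G$. The irreducible characters of the principal
$2$-block of $G$, multiplied by suitable signs, can be labelled
$\psi_\theta$, $\theta\in\Irr(P)$, so that
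$$
\psi_\theta(uv)=\theta(u)
$$
for all $u\in U$ and all $v\in C_G(u)$ of odd order.
\end{thm}

\begin{prop}\label{prop:val}
Suppose that $P$ is dihedral, or abelian with a cyclic subgroup of
index at most two. Let $Y\subseteq G$ be conjugation-closed and
power-closed, possibly containing $1$. If $D$ is a power of two and
$\omega_\chi(Y)\equiv D\pmod{2D}$ for all $\chi\in\Irr(G)$, then
$D=1$.
\end{prop}

\begin{dok}
Suppose that $D\geq2$, and let $y$ be the indicator function of $Y$.
The element $x=(Y-D)/2D$ has integer eigenvalues, so (\ref{eq:res})
gives
\begin{equation}\label{eq:YP}
\theta(Y\cap P)\equiv D\,\theta(1)\pmod{2D}
\qquad\mbox{for all }\theta\in\Irr(P).
\end{equation}
We will repeatedly use the fact that a linear character sums to zero
over the generators of $\gen u$, for $u\in P$, when its value at $u$
has order at least four.

If $P$ is cyclic or trivial, a faithful linear $\theta$ has
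$|\theta(Y\cap P)|\leq1$, contrary to (\ref{eq:YP}). Next let
$P=C\times\gen s$, where $s$ is an involution and $C$ is cyclic with
involution $t$. The two extensions of a faithful linear character of
$C$ take the values $\alpha\pm\beta$ on $Y\cap P$, where
$\alpha=y(1)-y(t)$ and $\beta=y(s)-y(st)$. As
$|\alpha|,|\beta|\leq1$, these values cannot both be even and
nonzero.

From now on let $P,C,n,t,U$ be as in Theorem \ref{thm:brauer}, and
let $C^2$ be the subgroup of squares in $C$. For a nontrivial linear
$\theta$ we have $D\leq|\theta(Y\cap P)|\leq n$. Equality on the
right requires $Y\cap P$ to be a coset of $\ker\theta$, which cannot
hold for all three such $\theta$. Thus $D\leq n/2$. In particular
$2D$ divides $|G|$, so $G\setminus Y$ also satisfies the hypothesis,
and we may assume that $1\notin Y$.

\smallskip
We first record some congruences. Let $\psi=\psi_\theta$ with $\theta$
rational valued. On $C$ the generalized character $\psi-\theta$
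vanishes outside the identity, so
\begin{equation}\label{eq:deg}
\psi(1)\equiv\theta(1)\pmod n.
\end{equation}
Every nontrivial $2$-element is conjugate to an element of $U$, so
$\psi(g)=\psi(g_2)$ whenever $g_2\neq1$. Let $h$ have odd order and
let $Q$ be a Sylow $2$-subgroup of $C_G(h)$. The averages of
$\psi(hu)$ and $\psi(u)$ over $u\in Q$ are algebraic integers, since
up to sign they are traces on the space of $Q$-fixed vectors. Their
difference is $(\psi(h)-\psi(1))/|Q|$. The size of the class of $h$
is divisible by $2n/|Q|$, and therefore
\begin{equation}\label{eq:twopart}
\psi(Y)\equiv\sum_{g\in Y}\psi(g_2)\pmod{2n}.
\end{equation}

For $u\in U$ let $Y[u]$ be the set of $g\in Y$ with $\gen{g_2}$
conjugate to $\gen u$. Let $\kappa(u)$ be the number of elements of
$G$ that generate a conjugate of $\gen u$. By the closure properties
of $Y$, each of them is the $2$-part of equally many elements of $Y$.
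Pairing $uv$ with $uv^{-1}$, for $v\neq1$ of odd order in $C_G(u)$,
we obtain
\begin{equation}\label{eq:kappa}
\kappa(u)\mbox{ divides }|Y[u]|,\qquad
2\kappa(u)\mbox{ divides }|Y[u]\setminus G_2|.
\end{equation}
If $u\in C$ has order $m$, then $m/2$ divides $\kappa(u)$. If
$u\in U\setminus C$, every $G$-conjugate of $u$ in $P$ has
centralizer of order four in $P$. So the Sylow $2$-subgroups of
$C_G(u)$ have order four. Altogether, $n/2$ divides $\kappa(u)$ for
all $u\in U\setminus C^2$.

\medskip
\noindent{\bf Case 1.} $D\leq n/4$. A linear $\theta$ equals $1$ on
$C^2$ and $\pm1$ elsewhere. By (\ref{eq:deg})--(\ref{eq:kappa}) we
have $\psi_\theta(Y)\equiv|Y|$ and $\psi_\theta(1)\equiv1$ modulo
$n$. By (\ref{eq:deg}), the linear $\theta$ account for all
characters of odd degree in the principal block. Since $4D\mid n$, it
follows that $\omega_\chi(x)$ has the same parity for all real $\chi$
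of odd degree.

Now take a faithful $\theta\in\Irr(P)$, which is real of degree two,
and compare the sums
$$
\sum_\chi\omega_\chi(x)\chi(1)\gen{\chi|_P,\theta}
\qquad\mbox{and}\qquad
\sum_\chi\chi(1)\gen{\chi|_P,\theta}=2[G:P].
$$
In both, $\chi$ and $\overline\chi$ contribute equally, so only real
characters of odd degree matter modulo $2$. Hence the first sum is
even, and the number (\ref{eq:res}) lies in $2\Z_{(2)}$. But
$\theta(Y\cap P)=-2y(t)$, so this number equals $-1-y(t)/D$. As
$D\geq2$, we have a contradiction.

\medskip
\noindent{\bf Case 2.} $D=n/2$. We first show that
$Y\cap C^2=\emptyset$. Otherwise let $m$ be the least order of an
element of $Y\cap C$, so that $2\leq m\leq n/2$. Take a linear
character $\lambda$ of $C$ with kernel of order $m/2$. It induces
some $\theta\in\Irr(P)$ with
$\theta(Y\cap P)=2\lambda(Y\cap C)=-m$. This is not divisible by
$2D=n$, contrary to (\ref{eq:YP}).

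Put $Y'=Y\setminus G_2$. Lemma \ref{lem:local}, applied to the
coefficient of $1$ in $xG_2$, gives $|Y\cap G_2|\equiv D\pmod n$.
Also $|Y|\equiv D\pmod n$, so $n$ divides $|Y'|$.

Let $\theta$ now be induced from a linear character of $C$ of order
four, and let $\psi=\psi_\theta$. Then $\theta$ equals $0$ outside
$C^2$, $-2$ on the generators of $C^2$, and $2$ on the rest of $C^2$.
So $\psi$ vanishes on $Y\cap G_2$. By (\ref{eq:kappa}), the sum of
$\psi(g_2)-2$ over each set $Y[u]\setminus G_2$ is divisible by $2n$.
The same holds for the sum over the elements of odd order in $Y'$, by
(\ref{eq:deg}) and because their number is even. Thus
(\ref{eq:twopart}) gives
$$
\psi(Y)\equiv2|Y'|\equiv0\pmod{2n}.
$$
On the other hand, $\psi(1)\equiv2\pmod4$, and $\psi(Y)/\psi(1)$ is
an odd multiple of $n/2$. So $\psi(Y)$ is an odd multiple of $n$,
which is a contradiction.
\end{dok}

\subsection{Characterization of the connection sets}

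For a central involution $z$ define
$$
T=\left\{\begin{array}{ll}S\setminus\{z\},&z\in S\\
S\cup\{1,z\},&z\notin S.\end{array}\right.
$$
We are ready to prove our second main result.

\begin{thm}\label{thm:main}
Let $G$ be a finite group whose Sylow $2$-subgroup is cyclic, a Klein
four group, or nonabelian with a cyclic subgroup of index two. Let
$S$ be conjugation-closed. Then $\Cay(G,S)$ has PST between $1$ and
$z$ if and only if $z$ is a central involution and
\begin{itemize}
\item[{\bf i)}] $T$ is power-closed,
\item[{\bf ii)}] $zT=T$,
\item[{\bf iii)}] $|gT\cap G_2|$ is divisible by four for every
$g\in G$.
\end{itemize}
In that case PST occurs at time $\pi/2$. The conditions are
sufficient in every finite group.
\end{thm}

\begin{dok}
First let $G$ be arbitrary, and let $z$ be a central involution for
which {\bf i)} and {\bf ii)} hold. Let $Y$ and $\overline T$ be the
images of the sets $S$ and $T$ in $\overline G=G/\gen z$, and put
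$\eps=|S\cap\{z\}|$. Then $\omega_\chi(S)=-\eps$ for odd $\chi$, and
$\omega_\chi(S)=2\omega_\chi(Y)-\eps$ for even $\chi$. By Lemma
\ref{lem:crit}, PST of level $k$ is equivalent to
\begin{equation}\label{eq:quot}
\omega_\chi(Y)\equiv2^{k-1}\pmod{2^k}\qquad
\mbox{for all }\chi\in\Irr(\overline G).
\end{equation}
Since $\overline T=Y\pm1$, for $k=1$ this says that all eigenvalues
of $\overline T$ are even. The coefficient of $g^{-1}\gen z$ in
$\overline T\,\overline G_2$ is $|gT\cap G_2|/2$. So by Lemma
\ref{lem:parity}, PST at time $\pi/2$ is equivalent to {\bf iii)}.
This proves sufficiency.

Now let $P$ be as in the statement and suppose that there is PST of
level $k$. By Lemma \ref{lem:crit}, $z$ is a central involution and
{\bf i)} holds. The element $z$ lies in a cyclic subgroup $C$ of
index at most two in $P$. This is clear if $P$ is cyclic or a Klein
four group. Otherwise it holds because a central element outside a
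cyclic subgroup of index two would make $P$ abelian. Lemma
\ref{lem:twin}, applied to (\ref{eq:x}), shows that
$$
2^{k+1}\ \mbox{ divides }\ [G:C]\,(S(g)-S(gz))\qquad
\mbox{for }g\notin\{1,z\}.
$$
As $4\nmid[G:C]$ and the coefficients of $S$ are $0$ or $1$, we get
$S(g)=S(gz)$. This gives {\bf ii)}.

A nonabelian $2$-group with a cyclic subgroup of index two is
modular, dihedral, semidihedral or generalized quaternion
\cite[\S5.4]{gorenstein}. Its quotient by the central involution is
abelian in the first case, and dihedral or a Klein four group in the
others. So in all cases $P/\gen z$ satisfies the hypothesis of
Proposition \ref{prop:val}. Now (\ref{eq:quot}) forces $k=1$, and
{\bf iii)} follows from the first part of the proof.
\end{dok}

The theorem covers all dihedral and dicyclic groups,
$\mathrm{SL}(2,q)$ for odd $q$, and $\mathrm{GL}(2,q)$ for
$q\equiv3\pmod4$.

In Ba\v si\'c's theorem the elements of $S$ of order divisible by
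four may be chosen freely, subject to power-closure, and they
determine the others. This remains true without commutativity.

\begin{cor}\label{cor:cyclic}
Let $G$ have a cyclic Sylow $2$-subgroup and a central involution
$z$. Let $R$ be a conjugation-closed, power-closed set of elements of
order divisible by four. There is exactly one conjugation-closed $S$
with PST whose elements of order divisible by four form the set $R$.
\end{cor}

\begin{dok}
Since $z$ is the only involution, power-closure gives $zR=R$. By
Burnside's transfer theorem, the elements of odd order in
$\overline G$ form a normal subgroup $H$. Its preimage consists of
the elements of order not divisible by four. By the proof of Theorem
\ref{thm:main}, we must show that exactly one conjugation-closed,
power-closed $T_0\subseteq H$ makes all eigenvalues of
$\overline R+T_0$ even.

Let $e$ be the idempotent in (\ref{eq:idem}) for $x=\overline R$. It
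lies in $\Z_{(2)}\overline G$, has rational eigenvalues, and is
supported on $H$. Its support modulo $2$ is therefore a
conjugation-closed, power-closed set $T_0\subseteq H$, and
$\omega_\chi(T_0)\equiv\omega_\chi(e)\equiv\omega_\chi(\overline R)
\pmod2$.

If $T_0'$ is another solution, then $w=T_0-T_0'$ has even
eigenvalues. For $h\in H$ we have $w(h)=(w\overline G_2)(h)$, which
is even by Lemma \ref{lem:parity}. Hence $w=0$.
\end{dok}

In particular, if $|G|\equiv2\pmod4$, then a conjugation-closed set
with PST must equal $\{z\}$. So the condition $4\mid n$ of
\cite{basic} holds for all connected conjugation-closed Cayley graphs
with PST on $n>2$ vertices. It is known to fail for a vertex-transitive graph
on $30$ vertices that is not a Cayley graph \cite{guo}. We show that
it also fails for Cayley graphs once closure under conjugation is
dropped.

\begin{prop}\label{prop:example}
There is a connected Cayley graph on $2\cdot5^5$ vertices having PST.
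\end{prop}

\begin{dok}
Let $E=\F_5^2\times\F_5^2\times\F_5$ be the Heisenberg group, with
centre $Z$ of order $5$ and product
$(u,v,t)(u',v',t')=(u+u',v+v',t+t'+u\cdot v')$. Consider the
subgroups $K_j=\{(u,ju,j\,u\cdot u/2)\ |\ u\in\F_5^2\}$ for
$0\leq j\leq3$. The groups $K_jZ$ meet pairwise in $Z$, so
$$
B=\sum_{j=0}^3(K_j-1)(Z-1)
$$
is a subset of $E\setminus\{1\}$. It is inverse-closed and generates
$E$. We claim that all its eigenvalues are divisible by four. This is
clear for the linear characters, on which $Z-1$ takes the value $4$.

The other irreducible representations act on functions on $\F_5^2$ by
$((u,v,t)f)(w)=\eta(t+w\cdot v)f(w+u)$, where $\eta$ is a nontrivial
additive character of $\F_5$. The vectors fixed by $K_j$ are the
multiples of $f_j(w)=\eta(-j\,w\cdot w/2)$, so $K_j$ acts as
$f_jf_j^*$. Quadratic Gauss sums modulo $5$ equal $\pm\sqrt5$, so the
Gram matrix of $f_0,\ldots,f_3$ is $20I+5J$, with $J$ the all-ones
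matrix. Thus $\sum_jK_j$ has eigenvalues $40$, $20$ and $0$. Since
$B$ acts as $4-\sum_jK_j$, the claim follows.

Now take $G=E\times\gen z$ with $z$ of order two, and
$S=B\cup\{z\}$. Then $\exp(\ii\pi S/2)=\exp(\ii\pi z/2)=\ii z$.
\end{dok}

\section{Conclusion}

Theorems \ref{thm:abelian} and \ref{thm:main} characterize PST for
all finite abelian groups, and for conjugation-closed sets in the
groups of Theorem \ref{thm:main}. In the latter class, condition
{\bf ii)} shows that the transfer covers distance one if $z\in S$ and
distance two otherwise, just as for circulants.

Corollary \ref{cor:cyclic} also counts the graphs. If $G$ has a
cyclic Sylow $2$-subgroup and a central involution, exactly $2^m$
conjugation-closed sets give PST, where $m$ is the number of
conjugacy classes of cyclic subgroups of order divisible by four.
Disconnected graphs are included. For $\Z_n$ with $4\mid n$, the
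exponent $m$ is the number of divisors of $n/4$. This agrees with the
counting argument in \cite{basic}; in the formula displayed in its
arXiv version for $8\mid n$, the product in the exponent should be a
sum.

For abelian groups and levels $k\geq2$, our answer is a system of
congruences and not a list of its solutions. Already for $P=\Z_2^r$,
the admissible fibres $S_h$ with $h\neq0$ are the column sets of
generator matrices, with distinct columns, of binary codes whose
length is divisible by $2^{k+1}$ and whose weights are divisible by
$2^k$. A list would thus include a classification of these codes. For
nonabelian groups with other Sylow $2$-subgroups we have only the
sufficient condition of Theorem \ref{thm:main}, and we leave their
characterization open.

\end{document}
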